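# Uncoupled Bandit Learning beyond Rationalizability: Well-Supported Correlated Equilibria without Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Xu and Yao showed that small swap regret need not rule out iteratively dominated actions unless it is exponentially small. They gave a bandit algorithm whose last iterate becomes rationalizable in polynomial time but whose regret can be linear, and asked whether the two goals conflict. We show that they do not, and that a stronger solution concept is within reach. Call an action profile *$\Delta$-coherent* if it occurs in a correlated distribution under which every recommendation, however rare, is a $\Delta$-best response. We give a radically uncoupled bandit algorithm with $\tilde O(K\sqrt T)$ swap regret against any environment, up to a lower-order term. In self-play in any game with $N$ agents and $K$ actions each, after $\tilde O(N^3K^4/\Delta^4)$ rounds its last iterate is $\Delta$-coherent up to an error that decays as $\tilde O(t^{-1/2})$. The expected number of incoherent rounds is polylogarithmic in the horizon. In particular, play converges to the Nash equilibrium in every game whose only correlated equilibrium is pure. The analogous guarantee for the supports of Nash equilibria requires exponentially many rounds.

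## 1 Introduction

Uncoupled learning has one classical positive result and one classical negative result. When all agents have vanishing swap regret, their average play approaches the set of correlated equilibria (CE) [Foster and Vohra, 1997; Hart and Mas-Colell, 2000; Blum and Mansour, 2007]. Approximate Nash equilibria, in contrast, take exponentially many rounds to find [Rubinstein, 2016]. Neither result says what agents can be guaranteed to play at a given round.

Wu, Xu and Yao [2021] took up this last-iterate question and found the positive result weaker than it looks. In their diamond-in-the-rough (DIR) games, an $\varepsilon$-CE can miss the unique CE entirely unless $\varepsilon$ is exponentially small. They therefore turned to rationalizability, and showed that a forgetful variant of Exp3 reaches it in polynomial time from noisy bandit feedback.

That guarantee has two costs. First, their algorithm can suffer linear regret, and they leave open whether regret minimization and last-iterate convergence are inherently at odds. Second, rationalizability is permissive: every action on a cycle of best responses is rationalizable. It is what remains of CE when the common prior is dropped [Aumann, 1987; Brandenburger and Dekel, 1987], and agents who never observe one another have no evident way to form a common prior. This leads to our question.

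> *Can bandit learners who never communicate confine their last iterate, in polynomial time, to outcomes supported by correlated equilibria? Can they do so while keeping the regret guarantee of an adversarial bandit algorithm?*

We answer both parts affirmatively, with approximation measured conditionally. An $\varepsilon$-CE tolerates terrible recommendations if they are rare. A rare bad recommendation can justify a slightly more frequent one, and so on up a geometric chain. A *well-supported* CE [Goldberg and Roth, 2016] excludes such chains, because each recommendation must be nearly optimal given that it is made. We call the profiles that occur in well-supported CE *coherent*.

**Contributions.** Our main result, Theorem 4, concerns a single algorithm, Credit Matching. It uses no communication, identities or shared randomness.

- In self-play in any finite game, its last iterate becomes coherent in polynomial time. Coherence implies rationalizability and can be far more selective.
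- Against any environment, its swap regret is $O(K\sqrt{T\log T})$ plus a lower-order term. In self-play, the expected number of incoherent rounds is polylogarithmic in $T$. Both dependences on $T$ are optimal up to logarithms.
- Its average play approaches the set of well-supported CE in total variation, with polynomial constants.

A variant needs no knowledge of $N$ or $\Delta$ (Corollary 5). We also prove two barriers. Rationalizability and exponentially accurate CE together do not imply coherence (Proposition 2), and "correlated" cannot be replaced by "Nash" (Proposition 3).

The main technical idea is an uneven form of regret bound. Standard bounds allow an additive error of at least a constant on every action. Ours allows only an exponentially small additive error, except on a fallback distribution chosen in advance. Taking the fallback to be the agent's own earlier play lets that error be absorbed.

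## 2 Additional Related Work

**Learning towards rationalizability.** The closest work, besides Wu et al. [2021], is by Wang, Kong, Bai and Jin [2023]. With agents exploring in turns, they find a rationalizable profile in $\tilde O(LNK/\Delta^2)$ rounds, where $L$ is the elimination length. They also learn $\varepsilon$-CE supported on rationalizable actions. For rationalizability alone their round bound is better than ours, but they give no adversarial regret bound, and their target does not imply coherence. Nisan and Zerah [2026] show that internal-regret minimizers avoid iteratively purely dominated actions, asymptotically and on time average. Piliouras et al. [2026] show that learners with very small external regret can play dominated actions in every round.

**Supports of correlated equilibria.** We borrow the word "coherent" from Nau and McCardle [1990], who characterized the outcomes in the supports of exact CE. Goldberg and Roth [2016] study well-supported CE in a centralized query model. Exact CE can be reached efficiently by agents who know their payoff functions and communicate [Hart and Mansour, 2010], but not from polynomially many payoff queries [Hart and Nisan, 2018]. Many evolutionary dynamics can eliminate every action used in a CE [Viossat, 2008a]. To our knowledge, no radically uncoupled bandit dynamics were known to reach coherent play in polynomial time in general games.

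**Regret minimization.** Playing a stationary distribution of regret-dependent switching rates is the method of Foster and Vohra [1997] and Hart and Mas-Colell [2000]. The potential-based view is from Cesa-Bianchi and Lugosi [2003]. Bandit swap regret $\tilde O(K\sqrt T)$ is due to Ito [2020] and Jin et al. [2021]. Log-barriers give best-of-both-worlds bounds for a single agent [Wei and Luo, 2018]; we put the barrier on regret slacks rather than on probabilities. Keeping a wealth positive recalls coin betting [Orabona and Pál, 2016], and retreating to a default recalls conservative bandits [Wu, Shariff, Lattimore and Szepesvári, 2016].

## 3 Preliminaries

There are $N$ agents with $K\ge2$ actions each. The set of profiles is $\mathcal A$, and payoffs are $u_n:\mathcal A\to[0,1]$. Throughout, $\Delta\in(0,1]$, and $\tilde O$ hides factors polylogarithmic in $N$, $K$, $1/\Delta$ and time.

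**Well-Supported Equilibria and Coherence.** For a nonnegative measure $\mu$ on $\mathcal A$, let $\mu_n(a)$ be the mass of the profiles $s$ with $s_n=a$, and put
$$R_n^\mu(a,b)=\sum_{s:\,s_n=a}\mu(s)\,\big[u_n(b,s_{-n})-u_n(s)\big].$$
A distribution $\mu$ is an *$\varepsilon$-CE* if $R_n^\mu(a,b)\le\varepsilon$ for all $n,a,b$.

**Definition 1.** A distribution $\mu$ is a *$\Delta$-well-supported CE* ($\Delta$-WSCE) if
$$R_n^\mu(a,b)\le\Delta\,\mu_n(a)\qquad\text{for all }n,a,b.\tag{1}$$
A profile is *$\Delta$-coherent* if it has positive probability in some $\Delta$-WSCE. The set of such profiles is $\mathcal C_\Delta$.

**Rationalizability.** Following Wang et al. [2023], repeatedly delete every action that some mixed strategy beats by at least $\Delta$ against all undeleted profiles of the opponents. The survivors are *$\Delta$-rationalizable*.

**Problem Setup.** In round $t$, agent $n$ computes a mixed strategy $p_{n,t}$ from her own past actions and observations. The agents draw their actions independently, which gives a profile $\mathbf a_t$ with conditional law $p_t=\bigotimes_np_{n,t}$. Agent $n$ then sees only a number $U_{n,t}\in[0,1]$ whose mean, given the past and $\mathbf a_t$, is $u_n(\mathbf a_t)$. This is the bounded-noise model of Wang et al.; Wu et al. allow unbounded noise of finite variance.

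We also consider one agent facing an arbitrary *environment*. The environment chooses $v_t\in[0,1]^K$ as a function of the past. The agent plays $a_t$ and sees $U_t\in[0,1]$ with conditional mean $v_t(a_t)$. Her swap (pseudo-)regret is
$$\mathrm{SwapReg}(T)=\max_{\phi:[K]\to[K]}\ \mathbb E\sum_{t\le T}\big[v_t(\phi(a_t))-v_t(a_t)\big].$$

**Learning Goals.** We want one algorithm with small swap regret in every environment, such that $p_t(\mathcal A\setminus\mathcal C_\Delta)$ becomes small in polynomial time when all agents use it.

## 4 On the Pursuit of Coherence

Coherence refines rationalizability, and it identifies the equilibrium in a larger class of games. Proofs for this section and the next are in Appendix A.

**Proposition 1.**

1. If $\Delta'<\Delta$, every action in a $\Delta'$-coherent profile is $\Delta$-rationalizable.
2. If the game has a unique CE and it is a pure profile $s^*$, then $\mathcal C_\Delta=\{s^*\}$ for all sufficiently small $\Delta$.

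For example, take the DIR game with parameters $(K,c)$, rescaled to $[0,1]$. Part 1 shows that its equilibrium is the only $\Delta$-coherent profile once $\Delta<1/(2\max\{K,c\})$. An inverse-polynomial $\Delta$ thus succeeds where $\varepsilon$-CE needs an exponentially small $\varepsilon$.

Since $\mathcal A$ is finite, $\mathcal C_\Delta$ equals a fixed set $\mathcal C_{0+}$ for all small $\Delta$. This set contains the support of every CE. It can be larger when equilibria are mixed, because a best response to a profile in such a support can be added with tiny probability without violating (1).

## 5 Formal Barriers of Multi-Agent Learning towards Coherence

### 5.1 "Diamond in the Whirlpool": A Benchmark Game

The following game hides its equilibrium behind a best-response cycle. It combines the geometric masses of Wu et al. with a cycle and a safe action, as in Viossat [2008a].

**Definition 2.** Fix $M\ge3$. Two symmetric agents have the actions $\mathbb Z_{2M}\cup\{\star\}$. An agent who plays $a$ against $b$ receives $(1+g(a,b))/2$, where:

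- $g(\star,b)=0$ for every $b$;
- $g(i+1,i)=1$ and $g(i,i+1)=-\tfrac12$ for $0\le i<M$;
- $g(i+1,i)=\tfrac16$ and $g(i,i+1)=-1$ for $M\le i<2M$;
- $g(a,b)=-1$ otherwise.

**Proposition 2.** In this game:

1. Every action is rationalizable, and iterated best response started in $\mathbb Z_{2M}\times\mathbb Z_{2M}$ never leaves that set.
2. There is a $(3/4)^{M-1}$-CE that never plays $\star$.
3. $\mathcal C_\Delta=\{(\star,\star)\}$ for every $\Delta<1/16$.

So a guarantee of rationalizability, of $\varepsilon$-CE, or of both says nothing about reaching $(\star,\star)$ unless $\varepsilon$ is exponentially small. Coherence with a constant $\Delta$ forces it.

### 5.2 Nash Supports Take Exponential Time

A *$\Delta$-well-supported Nash equilibrium* is a product distribution that satisfies (1).

**Proposition 3.** There are games with $N$ agents, $K=O(N)$ and $1/\Delta=O(N^2)$ for which the following holds. Any algorithm, even a centralized one with noiseless feedback, needs $2^{\Omega(N)}$ rounds to output, with probability at least $2/3$, a profile in the support of some $\Delta$-well-supported Nash equilibrium.

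## 6 Credit Matching and its Efficiency towards Coherence

### 6.1 The Credit Matching Algorithm

The algorithm runs in epochs. For each pair $a\ne b$, the agent keeps a *credit* $S_{ab}$. It is the estimated regret she can still afford for playing $a$ instead of $b$. We write $|q|=\sum_cq(c)$.

**Algorithm 1: one epoch of Credit Matching**

*Input:* a length $H$, a margin $\epsilon\le\frac18$, a test rate $\gamma\le\frac12$, a depth $D\ge1$, and a mixed strategy $h$ called the *anchor*.

*Initialization:* $\lambda=48D/\epsilon$, and $S_{ab}=e^{-D}$ for all $a\neq b$.

For $t=1,\dots,H$:

1. Set the rates $w_{ab}=\dfrac1{DS_{ab}}+\dfrac1{1+S_{ab}}$ and $\sigma_a=\sum_{b\ne a}w_{ab}$. Let $z$ be the stationary distribution of these rates, so that $z(c)\sigma_c=\sum_{a\ne c}z(a)w_{ac}$ for all $c$.
2. Set $\epsilon_a=\min\{\epsilon,80\sigma_a\}$. The actions in $P=\{a:80\sigma_a\ge\epsilon\}$ are *on probation*.
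3. Let $\theta$ be the largest number in $(0,1]$ with $2\lambda\theta\sum_{a\in P}z(a)\sigma_a\le\gamma$. Set $y=\theta z$ and $f_{ab}=y(a)w_{ab}$.
4. Start from $q=0$. For every $a\in P$ and $b\ne a$, add $\lambda f_{ab}$ to both $q(a)$ and $q(b)$.
5. Set $x=y+(1-\theta)h$. Draw $a_t$ from $p=(1-|q|)x+q$ and observe $U_t$.
6. Set $\hat\ell(c)=(1-U_t)\mathbb 1\{a_t=c\}/p(c)$, and update
$$S_{ab}\leftarrow S_{ab}+y(a)\big(\epsilon_a-\hat\ell(a)+\hat\ell(b)\big).$$

*Output:* the next anchor $\frac1H\sum_tx_t$.

Three features distinguish this rule from regret matching.

1. **Credit must be earned.** Credits start exponentially small, and the rate of leaving an action blows up as one of its credits runs out. An action gains probability only by performing well when it is played.
2. **The anchor absorbs the waiting.** If a promising action has too little credit, then $\theta<1$. The unused probability goes to the anchor and is not charged to any credit.
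3. **Exploration is on demand.** The vector $q$ tests a pair only in proportion to the flow $f_{ab}$ out of an action on probation.

**The Schedule.** Given $N$, $K$ and $\Delta$, let $\Gamma=(5/\Delta)^{NK}$. An epoch of length $H$ uses
$$\epsilon=\frac\Delta8,\qquad D=\ln(\Gamma H^3),\qquad\gamma=\min\Big\{\frac{\Delta}{16N},\frac{B}{K\sqrt H}\Big\},$$
where
$$B=\frac{576K^2D\Lambda}{\epsilon^2},\qquad\Lambda=\ln(2H+2).\tag{2}$$
Thus $B=\tilde O(NK^3/\Delta^2)$. Define
$$\rho=\frac{4B}{\Delta\gamma H}=\max\Big\{\frac{64NB}{\Delta^2H},\frac{4K}{\Delta\sqrt H}\Big\}.\tag{3}$$
Let $\bar H$ be the least positive integer such that $\rho\le1/16$ for all $H\ge\bar H$, and let $J=\lceil\ln(\Gamma\bar H^3)\rceil$. The first $J$ epochs have length $\bar H$. Each later epoch is twice as long as the one before. The first anchor is arbitrary. By (3), $\bar H=\tilde O(N^2K^3/\Delta^4)$, so the initial block lasts
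$$T_0=J\bar H=\tilde O(N^3K^4/\Delta^4)\text{ rounds.}$$

### 6.2 Efficient Convergence under Noisy Bandit Feedback

**Theorem 4.** Credit Matching with this schedule has the following properties.

**(a) Regret.** Against every environment and for all $T\ge2$,
$$\mathrm{SwapReg}(T)=O\big(K\sqrt{T\log T}+T_0\log^3T\big).$$

Now suppose that all agents run it, in any game.

**(b) Last iterate.** For every $t\ge2T_0$, with probability at least $1-16/t$, all rounds $\tau\ge t$ satisfy
$$p_\tau(\mathcal A\setminus\mathcal C_\Delta)\le\min\Big\{\frac\Delta{16},\ \tilde O\Big(\frac{N^2K^2}{\Delta^2\sqrt\tau}\Big)\Big\}+\frac4\tau .$$

**(c) Total error.** The expected number of rounds $t\le T$ with $\mathbf a_t\notin\mathcal C_\Delta$ is at most $T_0+\tilde O(N^2K^3/\Delta^2)$.

**(d) Average play.** The distribution $\frac1T\sum_{t\le T}\mathrm{Law}(\mathbf a_t)$ is within total variation distance
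$$\tilde O\Big(\frac{K}{\Delta\sqrt T}+\frac{N^3K^4}{\Delta^4T}\Big)$$
of a $\Delta$-WSCE.

Whenever $\mathcal C_\Delta=\{s^*\}$, part (b) is last-iterate convergence to the Nash equilibrium $s^*$ in time polynomial in $N$, $K$ and $1/\Delta$. By Propositions 1 and 2, this covers dominance solvable games, the whirlpool game, and every other game whose only CE is pure.

The $\sqrt T$ in (a) is unavoidable [Auer et al., 2002]. Under that regret bound, even a single agent must play a bad action $\Omega(\log T)$ times, by the change-of-measure argument of Lai and Robbins [1985]. Parts (a) and (c) are therefore simultaneously optimal in $T$ up to logarithms.

**Parameter Choices.** Knowledge of $N$ and $\Delta$ can be removed at a polynomial cost. The proof is in Appendix B.

**Corollary 5.** There is a version of Credit Matching whose only input is $K$, with $\mathrm{SwapReg}(T)=\tilde O(K\sqrt T+K^4)$ against every environment. In self-play in any game, $p_t(\mathcal C_{0+})\to1$ almost surely. Moreover, for every $\Delta$,
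$$\Pr[\mathbf a_t\notin\mathcal C_\Delta]=\tilde O\big(N(K^8/t)^{1/7}\big)$$
at all rounds after the first $\tilde O\big(K^8\max\{N,1/\Delta\}^{14}\big)$.

### 6.3 Proof of Theorem 4

**Overview of the Proof.** A potential argument bounds how often an agent tests or falls back on her anchor, whatever the environment does. In self-play, the error of one epoch is then a small multiple of the play of the previous epoch. Adding up the epochs with geometrically decreasing weights gives a measure that satisfies (1) up to an exponentially small additive term. Such a measure can be rounded to a true WSCE.

**Step 1: One Epoch against Any Environment.** Write $r_t(a,b)=v_t(b)-v_t(a)$.

**Lemma 6.** Run Algorithm 1 with any admissible inputs, and define $B$ and $\Lambda$ by (2). The credits stay positive. With sums over any fixed initial segment of the epoch, and expectations conditional on the history before it:

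1. $\mathbb E\sum_t|q_t|\le B$.
2. For all $a,b$, $\ \mathbb E\sum_tx_t(a)\big(r_t(a,b)-\epsilon\big)\le e^{-D}+h(a)B/\gamma$.
3. For all $\phi$, $\ \mathbb E\sum_tr_t(a_t,\phi(a_t))\le22K\sqrt{H\Lambda}+3B/\gamma$.

*Proof.* Fix a round that starts with positive credits, and drop the index $t$. All rates are positive, so $z$, $y$ and $p$ have full support. Put $f(c)=y(c)\sigma_c$. By stationarity,
$$f(c)=\sum_{b\ne c}f_{cb}=\sum_{a\ne c}f_{ac}.\tag{4}$$
Let $F=\sum_{a\in P}f(a)$ and $G=\sum_c\epsilon_cf(c)$. Then $G\ge\epsilon F$ and $|q|=2\lambda F\le\gamma\le\frac12$. Lines 4 and 5 give
$$p(c)\ge\tfrac12y(c)\ \text{ for all }c,\qquad p(a)\ge\lambda f(a)\ \text{ and }\ p(b)\ge\lambda f_{ab}\ \text{ for }a\in P.\tag{5}$$
If $a\notin P$, then $1/(1+S_{ab})\le\sigma_a<1/640$, so $S_{ab}\ge4$.

*Positivity.* Let $d_{ab}$ be the increment of $S_{ab}$. It satisfies $d_{ab}\ge-y(a)/p(a)$. For $a\notin P$, this is at least $-2\ge-S_{ab}/2$. For $a\in P$, (5) gives $p(a)\ge\lambda y(a)/(DS_{ab})$, so $d_{ab}\ge-DS_{ab}/\lambda\ge-S_{ab}/2$. Hence a credit at most halves in a round.

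*The potential.* Let $\psi(s)=\frac1D\ln s+\ln(1+s)$, so that $w_{ab}=\psi'(S_{ab})$. Let $\Phi=\sum_{a\ne b}\psi(S_{ab})$. Since $\ln(1+\xi)\ge\xi-\xi^2$ for $\xi\ge-\frac12$, the round changes $\Phi$ by at least
$$\sum_{a\ne b}\big(w_{ab}d_{ab}-\chi_{ab}d_{ab}^2\big),\qquad\text{where }\ \chi_{ab}=\frac1{DS_{ab}^2}+\frac1{(1+S_{ab})^2}.$$
We always have $\chi_{ab}\le Dw_{ab}^2$. For $a\notin P$, the bound $S_{ab}\ge4$ gives $\chi_{ab}\le5w_{ab}^2$.

Write $\mathbb E_t$ for expectation given the past. As $\mathbb E_t[\hat\ell(a)-\hat\ell(b)]=r(a,b)$, the first-order term is
$$\sum_{a\ne b}w_{ab}\,\mathbb E_td_{ab}=\sum_{a\ne b}f_{ab}\big(\epsilon_a-v(b)+v(a)\big)=G.$$
The payoffs cancel here by (4).

At most one of $\hat\ell(a)$ and $\hat\ell(b)$ is nonzero, and $\epsilon^2+2\epsilon\le1$. So
$$\mathbb E_td_{ab}^2\le y(a)^2\Big(1+\frac1{p(a)}+\frac1{p(b)}\Big)\le2y(a)^2\Big(\frac1{p(a)}+\frac1{p(b)}\Big).$$
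By (5), the pairs with $a\in P$ contribute to $\sum\chi_{ab}\mathbb E_td_{ab}^2$ at most
$$2D\sum_{a\in P}\sum_{b\ne a}f_{ab}^2\Big(\frac1{p(a)}+\frac1{p(b)}\Big)\le\frac{4DF}\lambda .$$
By (4) and (5), the other pairs contribute at most
$$10\sum_c\frac{\sum_bf_{cb}^2+\sum_af_{ac}^2}{p(c)}\le20\sum_c\frac{f(c)^2}{p(c)}\le\frac{20F}\lambda+40\sum_{c\notin P}\sigma_cf(c).$$
Now $(4D+20)/\lambda\le\epsilon/2$, and $40\sigma_c=\epsilon_c/2$ for $c\notin P$. The second-order term is thus at most $G/2$, and $\Phi$ increases by at least $G/2$ in conditional expectation.

Initially $\Phi\ge-K^2$, because $\psi(e^{-D})\ge-1$. Throughout the epoch $\mathbb ES_{ab}\le1+2H$, so Jensen's inequality gives $\mathbb E\Phi\le2K^2\Lambda$. As $\Lambda\ge1$, we conclude that
$$\mathbb E\sum_tG_t\le6K^2\Lambda.\tag{6}$$

*Part 1.* We have $|q|=2\lambda F\le96DG/\epsilon^2$. Now apply (6).

*Part 2.* If $\theta<1$, then $|q|=\gamma$. So $1-\theta\le|q|/\gamma$ in every round, and
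$$\mathbb E\sum_t(1-\theta_t)\le B/\gamma.\tag{7}$$
Taking expectations in the inequality $S_{ab}>0$ gives
$$\mathbb E\sum_ty_t(a)r_t(a,b)\le e^{-D}+\mathbb E\sum_ty_t(a)\epsilon_{a,t},\tag{8}$$
which also holds trivially for $b=a$. Since $x=y+(1-\theta)h$, $\epsilon_a\le\epsilon$ and $r\le1$, part 2 follows from (7) and (8).

*Part 3.* We have $\|p-y\|_1\le(1-\theta)+2|q|$. Summing (8) over $a$ with $b=\phi(a)$ therefore bounds the regret by
$$K+\mathbb E\sum_t\sum_ay_t(a)\epsilon_{a,t}+B/\gamma+2B.$$
Since $\epsilon_a\le80\sigma_a$, we have $\sum_ay(a)\epsilon_a^2\le80G$. By Cauchy–Schwarz and (6), the double sum has expectation at most $\sqrt{480HK^2\Lambda}\le22K\sqrt{H\Lambda}$. Finally, $K+2B\le2B/\gamma$. ∎

**Step 2: Rounding to a Well-Supported Equilibrium.**

**Lemma 7.** Let $Z>0$, and let $\mu$ be a nonnegative measure with $R_n^\mu(a,b)\le\frac\Delta2\mu_n(a)+Z$ for all $n,a,b$. Then one can delete profiles of total mass at most $\Gamma Z$ so that the remaining measure satisfies (1). In particular, $\mu(\mathcal A\setminus\mathcal C_\Delta)\le\Gamma Z$.

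*Proof.* Let $\mu'$ be the current measure and $\beta$ the mass deleted so far. Initially $\mu'=\mu$ and $\beta=0$. At all times,
$$R_n^{\mu'}(a,b)\le R_n^\mu(a,b)+\beta\le\tfrac\Delta2\mu_n'(a)+Z+2\beta.$$
So if $(n,a,b)$ violates (1) for $\mu'$, then $\mu_n'(a)<\frac2\Delta(Z+2\beta)$. In that case, delete all profiles with $s_n=a$. This multiplies $Z+2\beta$ by at most $1+4/\Delta\le5/\Delta$. A deleted action never violates (1) again, so there are at most $NK$ deletions, and $\beta\le\Gamma Z$ at the end. The final measure is zero or a multiple of a $\Delta$-WSCE. ∎

**Step 3: Chaining the Epochs.** Consider self-play, and index the parameters by the epoch $j$. This step uses only the following facts about the schedule:
$$\epsilon_j\le\frac\Delta8,\quad N\gamma_j\le\frac\Delta{16},\quad\rho_j:=\frac{4B_j}{\Delta\gamma_jH_j}\le\frac1{16},\quad e^{-D_j}\le\frac1{\Gamma H_j^3},\quad H_{j+1}\le2H_j,\tag{9}$$
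and the first $J\ge\ln(\Gamma\bar H^3)$ epochs have length $\bar H$.

Let $x_t=\bigotimes_nx_{n,t}$, and define
$$\pi^j=\frac1{H_j}\sum_{t\in\text{epoch }j}\mathbb E\,x_t .$$
Let $\pi^0$ be the expectation of the product of the first anchors. Then agent $n$'s anchor in epoch $j$ has expectation $\pi_n^{j-1}$.

Agent $n$ faces the environment $v_t(c)=u_n(c,p_{-n,t})$. Each $p_{m,t}$ is within total variation distance $|q_{m,t}|\le\gamma_j$ of $x_{m,t}$. Hence
$$u_n(b,x_{-n,t})-u_n(a,x_{-n,t})\le r_t(a,b)+2N\gamma_j.$$
Multiply by $x_{n,t}(a)$, average over the epoch, and apply part 2 of Lemma 6. With (9), this gives
$$R_n^{\pi^j}(a,b)\le\tfrac\Delta4\pi_n^j(a)+e^{-D_j}+\tfrac\Delta4\rho_j\,\pi_n^{j-1}(a).\tag{10}$$

Put $\Pi^0=\pi^0$ and $Z_0=1$, and define
$$\Pi^j=\pi^j+\rho_j\Pi^{j-1},\qquad Z_j=e^{-D_j}+\rho_jZ_{j-1}.$$
We claim that
$$R_n^{\Pi^j}(a,b)\le\tfrac\Delta2\Pi_n^j(a)-\tfrac\Delta4\pi_n^j(a)+Z_j.\tag{11}$$
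For $j=0$, this holds because $R_n^{\pi^0}\le1$. For the inductive step, add (10) to $\rho_j$ times (11) for $j-1$. The terms in $\pi^{j-1}$ cancel, and what remains is (11) for $j$.

Next, we show that
$$Z_j\le\frac2{\Gamma H_j^3}\qquad\text{for all }j\ge J.\tag{12}$$
For $j=J$, we have $Z_J\le\frac{16}{15}(\Gamma\bar H^3)^{-1}+16^{-J}\le2(\Gamma\bar H^3)^{-1}$. For $j>J$, induction and (9) give $Z_j\le(1+\frac1{16}\cdot2\cdot8)(\Gamma H_j^3)^{-1}$.

Let $X_j=\sum_{t\in\text{epoch }j}x_t(\mathcal A\setminus\mathcal C_\Delta)$. Apply Lemma 7 to $\Pi^j$, using (11), (12) and $\pi^j\le\Pi^j$. We obtain
$$\mathbb EX_j\le2H_j^{-2}\qquad\text{for all }j\ge J.\tag{13}$$

**Step 4: Concluding the Proof.** After the initial block, $O(\log T)$ epochs begin by round $T$. Their lengths double and are at most $2T$.

*(a)* The initial block costs at most $T_0$. By part 3 of Lemma 6, a later epoch of length $H$ costs at most
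$$22K\sqrt{H\Lambda}+3K\sqrt H+48NB/\Delta.$$
The first two terms sum to $O(K\sqrt{T\log T})$. By (2), $B$ is at most $O(\log^2T)$ times its value at $\bar H$. By (3), $NB/\Delta\le\bar H$ at $H=\bar H$. So the last terms sum to $O(T_0\log^3T)$.

*(b)* For a round $\tau$ in epoch $j$,
$$p_\tau(\mathcal A\setminus\mathcal C_\Delta)\le x_\tau(\mathcal A\setminus\mathcal C_\Delta)+\sum_n|q_{n,\tau}|\le X_j+N\gamma_j.\tag{14}$$
If $\tau\ge2T_0$, then $\tau\le T_0+2H_j$ gives $H_j\ge\tau/4$. By (13) and Markov's inequality, $\Pr[X_j>1/H_j]\le2/H_j$. Summed over the epoch of $t$ and all later epochs, these probabilities total at most $16/t$. Outside these events, (14) is at most $4/\tau+N\gamma_j$. The definition of $\gamma_j$ gives the claim.

*(c)* Sum the first inequality of (14) over an epoch $j>J$. By (13) and part 1 of Lemma 6, the expected number of incoherent rounds in it is at most $2H_j^{-2}+NB_j$. Now sum over the epochs.

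*(d)* If $T$ falls inside an epoch, define the last $\pi^j$ by summing only over $t\le T$, still dividing by $H_j$. Lemma 6 covers initial segments, so (10)–(12) still hold.

For $j>J$, Lemma 7 turns $\Pi^j$ into a measure $\nu^j$ that satisfies (1). Since $\Pi^{j-1}$ has mass at most $16/15$,
$$\|\nu^j-\pi^j\|_1\le\tfrac{16}{15}\rho_j+2H_j^{-3}.$$
Condition (1) is linear and homogeneous, so $\nu=\sum_{j>J}H_j\nu^j$ satisfies it too. Also, $\sum_{t\in\text{epoch }j}\|\mathrm{Law}(\mathbf a_t)-\mathbb Ex_t\|_1\le2NB_j$ by part 1 of Lemma 6. Using (3),
$$\Big\|\nu-\sum_{t\le T}\mathrm{Law}(\mathbf a_t)\Big\|_1\le T_0+\sum_{j>J}O(H_j\rho_j+NB_j)=T_0+\tilde O\Big(\frac{K\sqrt T}\Delta+\frac{N^2K^3}{\Delta^4}\Big).$$
If this bound is at least $T$, the claim is trivial. Otherwise $\nu\neq0$. Dividing by $T$ and normalizing $\nu$, which at most doubles the distance, gives the claim. ∎

## 7 Conclusion

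The exponential slowness found by Wu et al. comes from how standard algorithms spread their errors over actions. It is not a necessary price of low regret. Once that error is concentrated on an agent's own earlier play, independent bandit learners reach the supports of well-supported correlated equilibria in polynomial time.

Several questions remain. We have not shown that the per-round rate $t^{-1/2}$ in Theorem 4(b) is optimal, and the polynomial $T_0$ can probably be reduced. Our regret bound is for pseudo-regret. Viewed as an external-regret bound, it is a factor of about $\sqrt K$ above the optimum. Finally, we do not know whether polynomial-time last-iterate guarantees extend from $\mathcal C_{0+}$ to the supports of exact correlated equilibria.

## Appendix A: Omitted Proofs in Sections 4 and 5

### A.1 Proof of Proposition 1

*Part 1.* Let $\mu$ be a $\Delta'$-WSCE, and suppose that some action it uses is deleted. Take such an action $a$, of agent $n$, that is deleted earliest. Some mixed strategy beats $a$ by $\Delta$ against every profile of the opponents in the support of $\mu$. By averaging, some $b$ has $R_n^\mu(a,b)\ge\Delta\mu_n(a)>\Delta'\mu_n(a)$, a contradiction.

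*Part 2.* A unique CE is a quasi-strict Nash equilibrium [Viossat, 2008b], meaning that every pure best response has positive probability. So $s^*$ is a strict equilibrium.

Suppose that $\Delta_k\to0$ and that $\mu^k$ is a $\Delta_k$-WSCE other than the point mass $\delta_{s^*}$. Let $\nu^k$ be $\mu^k$ conditioned on $s\ne s^*$. For $a\ne s_n^*$, inequality (1) does not involve $s^*$, so $R_n^{\nu^k}(a,b)\le\Delta_k$. A limit point $\nu$ thus has $\nu(s^*)=0$, and $R_n^\nu(a,b)\le0$ for all $a\ne s_n^*$. By strictness, for small $\alpha>0$ the distribution $(1-\alpha)\delta_{s^*}+\alpha\nu$ also satisfies the CE inequalities for $a=s_n^*$. It is a second CE, a contradiction. ∎

### A.2 Proof of Proposition 2

*Part 1.* The unique best response to $i$ is $i+1$, and the unique best response to $\star$ is $\star$. Hence no action is ever deleted, and best responses stay on the cycle.

*Part 2.* Give each of the profiles $(i,i+1)$ and $(i+1,i)$ a mass proportional to $(4/3)^i$, for $0\le i<M$. An agent told to play $i$, with $1\le i<M$, faces $i-1$ and $i+1$ in the ratio $3:4$. With these weights, obeying yields $3-2=1$ in units of $g$. Playing $i+2$ yields at most $-3+4=1$, and every other action yields at most $0$.

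An agent told to play $M$ faces $M-1$, so she is best responding. Only the recommendation $0$ can be improved upon, and its probability is at most $(3/4)^{M-1}$.

*Part 3.* Let $\mu$ be a $\Delta$-WSCE and put $\delta=2\Delta<1/8$. Set $\omega_i=3^{-\min\{i,2M-i\}}$ for $0\le i<2M$, and $\omega_\star=0$. For each agent and each action $a$, multiply inequality (1) for the deviation to $\star$ by $\omega_a$. Summing gives
$$\sum_{a,b}\mu(a,b)\Big[\omega_a\big(g(a,b)+\delta\big)+\omega_b\big(g(b,a)+\delta\big)\Big]\ge0.$$
If $\{a,b\}=\{i,i+1\}$ with $i<M$, the bracket equals $\omega_i(-\frac16+\frac43\delta)<0$. If $\{a,b\}=\{i,i+1\}$ with $i\ge M$, it equals $\omega_i(-\frac12+4\delta)<0$.

At any other profile except $(\star,\star)$, each agent on the cycle has $g=-1$, so the bracket is again negative. At $(\star,\star)$ it is zero. Hence $\mu$ is the point mass at $(\star,\star)$, which is an equilibrium. ∎

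### A.3 Proof of Proposition 3

We use a consequence of Rubinstein [2016, Corollary 1.9]. There is a constant $\varepsilon_0>0$ such that any randomized algorithm finding an $\varepsilon_0$-approximate Nash equilibrium of every $m$-agent binary-action game needs $2^{\Omega(m)}$ payoff queries. The reduction uses a standard imitation gadget, as in Babichenko [2016].

Given such a game, let $M=\lceil5m/\varepsilon_0\rceil$ and $\Delta=1/M^2$. For each agent $i$, add an observer who chooses $\xi_i\in\{0,\frac1M,\dots,1\}$ and receives $1-(\xi_i-s_i)^2$. The original payoffs do not depend on the observers. Duplicate the original actions so that all $N=2m$ agents have $K=M+1$ actions. A round of the new game is simulated by querying one profile of the old game.

Take a $\Delta$-well-supported Nash equilibrium of the new game, and let $\alpha_i$ be the probability that $s_i=1$. Observer $i$ receives $1-(\xi_i-\alpha_i)^2-\alpha_i(1-\alpha_i)$ in expectation. So every $\xi_i$ she uses satisfies $(\xi_i-\alpha_i)^2\le\Delta+\frac1{4M^2}$, and hence $|\xi_i-\alpha_i|\le2/M$.

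Replacing $\alpha$ by $\xi$ changes each expected payoff of the old game by at most $2m/M$. Thus any single profile in the support reveals a mixed profile $\xi$ of the old game in which no agent can gain more than $\Delta+4m/M\le\varepsilon_0$. ∎

## Appendix B: Proof of Corollary 5

Run stages $i=1,2,\dots$. Stage $i$ uses the schedule of Section 6.1 with $(2^i,2^{-i})$ in place of $(N,\Delta)$. Write $\bar H(i)$, $J(i)$ and $T_0(i)$ for its parameters. Then
$$T_0(i)=\tilde O(K^42^{7i}),\qquad\bar H(i)\ge\max\{4^i,J(i)\},$$
where the second bound follows from (2) and (3). The stage ends as soon as it has completed both its initial block and an epoch of length at least $T_0(i+1)^2$. The last anchor is passed to the next stage. Stage $i$ therefore ends by round $\tilde O(K^82^{14i})$.

*Regret.* If a stage $i\ge2$ starts by round $T$, then $T_0(i)\le\sqrt T$. So there are $O(\log T)$ such stages, and each costs $\tilde O(K\sqrt T)$ by Theorem 4(a). The first stage costs $\tilde O(K\sqrt T+K^4)$.

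*Convergence.* Fix the true $N$ and any $\Delta$. Let $i_0\ge1$ be the first index with $2^{i_0}\ge\max\{N,1/\Delta\}$. From the start of stage $i_0$, all epochs satisfy (9) for the true $N$ and $\Delta$. The condition on lengths also holds between stages, because $\bar H(i+1)\le T_0(i+1)$. The initial block of stage $i_0$ is long enough, and Step 3 allows random first anchors. Hence (13) holds for every epoch of every stage $i>i_0$.

In such a stage, $\gamma_j\le4^{-i}/16$ and $H_j\ge4^i$. By (13) and (14), each of its rounds $t$ has
$$\Pr[\mathbf a_t\notin\mathcal C_\Delta]=O(N4^{-i})=\tilde O\big(N(K^8/t)^{1/7}\big).$$
Stage $i_0$ ends by round $\tilde O(K^8\max\{N,1/\Delta\}^{14})$, which gives the stated bound.

Finally, since $J(i)\le\bar H(i)$, stage $i$ contributes $O(1/\bar H(i))=O(4^{-i})$ to $\sum_jH_j^{-2}$. So $\sum_j\mathbb EX_j<\infty$, and $X_j\to0$ almost surely. As $\gamma_j\to0$, inequality (14) gives $p_t(\mathcal C_\Delta)\to1$ almost surely. Choosing $\Delta$ small enough that $\mathcal C_\Delta=\mathcal C_{0+}$ completes the proof. ∎
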